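\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,a4wide}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Lane Formation in NonLocal Systems of Conservation Laws\\ in Two Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that lanes form, and persist for all times, in a class of weakly coupled nonlocal conservation laws in a periodic corridor. Whatever its initial datum, a solution eventually stays close either to a single pattern of finitely many packed and empty lanes or, in a weak sense, to the uniform state. Lanes occur if and only if a Fourier coefficient of the kernel has a negative eigenvalue. They then arise from all data of negative energy and from generic small perturbations of the uniform state. The class includes one crowd and two opposing crowds. In the degenerate case of equal forward and lateral mobilities the statement for all data is false, but lanes still form from each BV datum of negative energy.
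\end{abstract}

\section{Introduction}

This paper studies the long time behavior of the system
\begin{equation}\label{eq:1}
\left\{
\begin{array}{l}
\partial_t\rho_i+\partial_x f_i(\rho_i)+\eps\dv\big(g_i(\rho_i)\,B_i\big)=0\\[4pt]
B_i=-\dfrac{\nabla W_i}{\sqrt{1+|\nabla W_i|^2}}\,,\qquad W=\eta*\rho
\end{array}
\right.
\qquad i=1,\dots,n .
\end{equation}
The point $(x,y)$ varies in $\T^2=(\R/\mathbb Z)^2$, a periodic corridor with axis $x$, and $\rho_i\in[0,1]$ is the density of the $i$-th group. The flux $f_i$ drives this group along the corridor. The field $B_i$ deflects it away from crowded regions, with mobility $g_i$ and strength $\eps>0$. The kernel $\eta$ is an $n\times n$ matrix. Thus \eqref{eq:1} is a periodic instance of the systems whose well posedness was proved by Colombo and Marcellini~\cite{CM}.

Much of the interest in these systems comes from the patterns seen in their numerical solutions: lanes in crowds~\cite{CGL,CL} and ripples along a laser cut~\cite{CM}. Simulations alone are not conclusive. In the laser model of~\cite{CM} with a flat plate, for example, $h_m=\int_0^t i$ and $h_s=h_s^o-h_m$ form an exact solution, because a constant total height cancels the nonlocal term. This solution has no ripples. It is therefore desirable to prove that the equations themselves create patterns and maintain them. We do so for lanes.

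Our main result, Theorem~\ref{thm:main}, describes every solution to~\eqref{eq:1} on the whole half line $t\ge0$, when $\eps$ is small. The threshold on $\eps$ is uniform over all initial data with given masses. The criterion for lanes that follows from it is necessary and sufficient.

Two mechanisms cooperate. Shocks erase the dependence on $x$. Then, on the time scale $1/\eps$, the profile across the corridor lowers an interaction energy until it consists of lanes. The main difficulty is to go beyond this time scale. The energy is monotone only up to errors, which may add up over long times. Moreover, the equilibria form continua on which the energy is in general not constant, so the usual argument based on regular energy levels is not available. We combine the exact sign of the mass flux across suitable lines with an induction on the number of lane edges.

The theory of nonlocal conservation laws has mostly addressed well posedness, numerical schemes~\cite{ACG,AHV} and, lately, the local limit~\cite{CDH,KP}. To our knowledge, lane formation has not been proved for these equations. For other models it was simulated in~\cite{HM} and studied through linear stability in~\cite{BBR,BHRW}. The closest rigorous results we know concern the hyperbolic Keller--Segel equation~\cite{DS,PD}, where an exact energy produces saturated plateaus and there is no drift. The link between clustering and the sign of the Fourier transform is known in soft matter physics~\cite{LLWL}. Our proof borrows the kinetic function from~\cite{LPT} and a compactness device from~\cite{Murat}.

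The scope of Theorem~\ref{thm:main} has three limits. It gives closeness to a pattern, rather than convergence at fixed $\eps$. It requires the $x$-average of the kernel to be analytic. It excludes the choice $g_i=\pm f_i$ made in~\cite{CGL,CL}, and it is in fact false when $g=f$. For that choice, and for compactly supported kernels, we prove the weaker Theorem~\ref{thm:BV} and Proposition~\ref{prop:compact}.

Section~\ref{sec:AR} states the general results. Sections~\ref{sec:one} and~\ref{sec:two} apply them to one and to two crowds. Section~\ref{sec:TD} contains the proofs.

\section{Analytic Results}\label{sec:AR}

We write $\av{u}(y)=\int_\T u(x,y)\,dx$. The $L^1$ norm of a vector is the sum of the norms of its components. The following assumptions are always in force.
\begin{description}
\item[(f)] $f_i\in C^2([0,1];\R)$ is not affine on any interval.
\item[(g)] $g_i\in C^2([0,1];\R)$, $g_i(0)=g_i(1)=0$ and $g_i>0$ on $]0,1[$.
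\item[($\boldsymbol\eta$)] $\eta\in W^{3,\infty}(\T^2;\R^{n\times n})$, and $K=\av\eta$ satisfies $K(-y)=K(y)^T$.
\end{description}
No symmetry in $x$ is required, so pedestrians may look mostly ahead. Solutions are understood as in~\cite[Definition~2.1]{CM}.

\begin{definition}
A solution to~\eqref{eq:1} is a map $\rho\in C^0\big([0,+\infty[;L^1(\T^2;[0,1]^n)\big)$ such that each $\rho_i$ is a Kru\v zkov solution~\cite{K} to the $i$-th equation, with $B_i$ computed from $\rho$.
\end{definition}

For BV data, the contraction argument of~\cite{CM} gives a unique solution. It is global, since (g) makes $[0,1]$ invariant. Theorem~\ref{thm:main} below applies to any solution, BV or not.

The masses $m_i=\int_{\T^2}\rho_i$ are conserved, and we fix $m\in\,]0,1[^n$. The \emph{profile} $\av{\rho(t)}$ belongs to
\[
\PP=\Big\{r\in L^\infty(\T;[0,1]^n):\ \textstyle\int_\T r=m\Big\},
\qquad
d(r,s)=\max_i\sup_{I}\Big|\int_I(r_i-s_i)\Big| ,
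\]
where $I$ ranges over the intervals of $\T$. The distance $d$ induces the weak$^*$ topology, so $\PP$ is compact. The potential and the energy of a profile are
\[
V[r]=K*r,\qquad
E(r)=\frac12\int_\T(r-m)\cdot V[r]\,dy=\frac12\sum_{k\ne0}\hat r_k^{\,*}\,\hat K_k\,\hat r_k ,
\]
where the Fourier coefficients $\hat K_k$ are Hermitian matrices. The energy is continuous on $\PP$ and $E(m)=0$.

\begin{definition}
A profile $r$ is an \emph{equilibrium} if, for every $i$, either $V_i[r]$ is constant, or $r_i$ is the characteristic function of a finite union of intervals and $V_i[r]'\,r_i'\le0$ as a measure. The set of equilibria is $\EE$.
\end{definition}

The inequality means that at the \emph{edges} of $r_i$, that is, at its jumps, $B_i$ does not point out of the packed region. We use two further assumptions.
\begin{description}
\item[(K)] $K$ is real analytic, and $m$ is the only equilibrium for which some $V_i$ is constant.
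\item[(N)] For every $i$, the functions $1,\ \rho,\ f_i(\rho),\ g_i(\rho)$ are linearly independent.
\end{description}
Under (K), an equilibrium other than $m$ has all its components with values in $\{0,1\}$. We call it a \emph{lane pattern}, and also view it as a function on $\T^2$.

\begin{theorem}\label{thm:main}
Assume {\rm(K)} and {\rm(N)}. For every $\sigma>0$ there exist $\eps_0>0$ and $J\in\mathbb N$ such that every solution to~\eqref{eq:1} with masses $m$ and $\eps\le\eps_0$ has the following properties.
\begin{enumerate}
\item $E(\av{\rho(t)})\le E(\av{\rho(s)})+\sigma$ for all $0\le s\le t<+\infty$.
\item Outside a set of measure at most $J/\eps$, the half line $[0,+\infty[$ is the union of at most $J$ intervals, one of which is unbounded. On each such interval $I$,
\[
\text{either}\quad \sup_{t\in I}d\big(\av{\rho(t)},m\big)\le\sigma
\qquad\text{or}\quad \sup_{t\in I}\|\rho(t)-r_I\|_{L^1(\T^2)}\le\sigma
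\]
for a lane pattern $r_I$ with at most $J$ edges.
\end{enumerate}
\end{theorem}

The kernel decides which alternative can occur.

\begin{corollary}\label{cor}
Assume {\rm(K)} and {\rm(N)}. If $\hat K_k\ge0$ for all $k\neq0$, there is no lane pattern. If some $\hat K_k$ with $k\ne0$ has a negative eigenvalue, then:
\begin{enumerate}
\item For all $e,\sigma>0$ there is $\eps_0>0$ such that every solution with $\eps\le\eps_0$ and $E(\av{\rho(0)})\le-e$ satisfies, for some lane pattern $r$,
\begin{equation}\label{eq:lanes}
\limsup_{t\to+\infty}\|\rho(t)-r\|_{L^1(\T^2)}\le\sigma .
\end{equation}
\item The space of bounded maps $\T^2\to\R^n$ with zero mean has a proper closed subspace $Z$ with the following property. If $\varphi\notin Z$, $s\ne0$ is small and $\sigma>0$, then \eqref{eq:lanes} holds for the datum $m+s\varphi$ and all sufficiently small $\eps$.
\end{enumerate}
\end{corollary}

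Without (N), lanes still form from BV data. A lane pattern $r$ is \emph{strict} if $V_i[r]'\neq0$ at every edge of every $r_i$.

\begin{theorem}\label{thm:BV}
Assume {\rm(K)}. Let $\bar\rho\in BV(\T^2;[0,1]^n)$ have masses $m$ and $E(\av{\bar\rho})<0$, and call $\rho^\eps$ the solution with datum $\bar\rho$. Then there is a lane pattern $r$ such that
\[
\lim_{\tau\to+\infty}\ \lim_{\eps\to0}\ \|\rho^\eps(\tau/\eps)-r\|_{L^1(\T^2)}=0 .
\]
If $r$ is strict, then for every $\sigma>0$ there are $\tau,\eps_0>0$ such that $\|\rho^\eps(t)-r\|_{L^1(\T^2)}\le\sigma$ for all $\eps\le\eps_0$ and $t\ge\tau/\eps$.
\end{theorem}

One may ask whether (N) is needed in Theorem~\ref{thm:main}. It is: when $f=g$, thin jams winding around the corridor can stand still forever.

\begin{proposition}\label{prop:helix}
Let $n=1$ and $f=g$. Assume {\rm(K)} and that a strict lane pattern exists. Then there is $\sigma>0$ such that, for every $\eps\in\,]0,1]$, some stationary solution with mass $m$ violates both alternatives in Theorem~\ref{thm:main}.
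\end{proposition}

For instance, let $K$ be $2-\cos2\pi y$ plus a small even analytic function with no vanishing Fourier coefficient. Then a single lane is a strict pattern.

\section{A Crowd Walking along a Corridor}\label{sec:one}

Let $n=1$ and let $f(\rho)=\rho\,v(\rho)$ be strictly concave, $v$ being the speed law. If a side step needs free room, a natural mobility is $g(\rho)=\rho(1-\rho)$. Then (N) holds exactly when $v$ is not affine. We allow $v(1)>0$, in which case packed lanes keep moving. The model of~\cite{CGL} corresponds instead to $v(1)=0$ and $g=f$.

\begin{proposition}\label{prop:one}
Let $n=1$ and let $K$ be analytic with $\hat K_k\ne0$ for all $k\ne0$. Then {\rm(K)} holds. In particular, under {\rm(N)}, lanes form in the sense of Corollary~\ref{cor} if and only if $\hat K_k<0$ for some $k\ne0$.
\end{proposition}

Hence a periodized Gaussian kernel produces no lanes. The periodization of $\exp\big(-(x^2+y^2)^2/a^4\big)$ does produce them, for all small $a$ outside a countable set, since its Fourier transform is radial, analytic and changes sign.

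Simulations usually employ kernels such as $\big(1-(x^2+y^2)/a^2\big)_+^3$. These also have a Fourier transform that changes sign, but they are not analytic. For them we can prove that an empty or a packed lane appears. Neither (K) nor (N) is required.

\begin{proposition}\label{prop:compact}
Let $n=1$, $\bar\rho\in BV(\T^2;[0,1])$ and $E(\av{\bar\rho})<0$. There is $\lambda>0$ such that, for every $\sigma>0$ and all large $\tau$, one can find an interval $I$ of length $\lambda$ and $c\in\{0,1\}$ with
$\lim_{\eps\to0}\|\rho^\eps(\tau/\eps)-c\|_{L^1(\T\times I)}\le\sigma$.
\end{proposition}

\section{Two Crowds Walking in Opposite Directions}\label{sec:two}

Following~\cite{CL}, let each of two groups avoid both groups, with different weights. We take
\begin{equation}\label{eq:two}
f_1(\rho)=-f_2(\rho)=\rho\,v(\rho),\qquad g_1(\rho)=g_2(\rho)=\rho(1-\rho),\qquad
\eta=\begin{bmatrix}\alpha&1\\1&\alpha\end{bmatrix}\kappa .
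\end{equation}
Here $\rho\, v(\rho)$ is strictly concave, $v$ is not affine and $\kappa$ is a periodized Gaussian of any width. The number $\alpha\ge0$ is the weight given to one's own group.

\begin{proposition}\label{prop:two}
If $\alpha\ne1$, the model~\eqref{eq:two} satisfies {\rm(K)} and {\rm(N)}. Lanes form in the sense of Corollary~\ref{cor} if $\alpha<1$, while no lane pattern exists if $\alpha>1$.
\end{proposition}

\section{Technical Details}\label{sec:TD}

The proof of Theorem~\ref{thm:main} shows that, as $\eps\to0$, any displacement of the profile costs energy, however long it takes. Steps 1 to 3 treat times of order $1/\eps$ and do not use (K). Steps 4 and 5 reduce the theorem to a local property of the points of $\PP$. Steps 6 and 7 prove this property at equilibria, and Step 8 concludes.

We denote by $c$ and $C$ positive constants independent of $\eps$ and of the solution. Subsequences are not relabeled.

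\begin{proof}[Proof of Theorem~\ref{thm:main}]\mbox{}

\paragraph{1: Balance of Mass, Energy and Entropy.}
Set $r(t)=\av{\rho(t)}$ and $\omega(t)=\|W(t)-V[r(t)]\|_{C^2(\T^2)}$. Call $B_i^y$ the second component of $B_i$. Averaging~\eqref{eq:1} in $x$ gives
\begin{equation}\label{eq:mass}
\partial_tr_i+\eps\,\partial_y\av{g_i(\rho_i)B_i^y}=0,\qquad\text{hence}\qquad d\big(r(t),r(s)\big)\le C\eps|t-s| .
\end{equation}
By the symmetry of $K$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}E(r)=\eps\sum_i\int_{\T^2}V_i[r]'\,g_i(\rho_i)B_i^y
\le-c\,\eps\sum_i\int_{\T^2}g_i(\rho_i)\,|V_i[r]'|^2+C\eps\,\omega .
\end{equation}
Fix $i$ and omit it. For $F\in C^2([0,1])$ let $p=\int_0^\rho F'f'$, $q=\int_0^\rho F'g'$ and
\[
\mu_F=-\big[\partial_tF(\rho)+\partial_xp(\rho)+\eps\dv\big(q(\rho)B\big)+\eps\,(F'g-q)(\rho)\dv B\big].
\]
This is a nonnegative measure when $F$ is convex. Let $\mu$ be the sum over $i$ of the measures corresponding to $F(\rho)=\rho^2$. Since $\|F''\|_\infty\rho^2\pm F$ are convex,
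\begin{equation}\label{eq:mu}
|\mu_F|\le\|F''\|_\infty\,\mu,\qquad \mu\big(]s,t[\times\T^2\big)\le n+C\eps(t-s).
\end{equation}

\paragraph{2: The Nonlocal Term Loses Its Dependence on $x$.}
We claim that, for every $\ell>0$ and every sequence of solutions with $\eps=\eps_\nu\to0$,
\begin{equation}\label{eq:align}
\eps\int_0^{\ell/\eps}\omega(t)\,dt\to0 .
\end{equation}
Otherwise, since $\omega$ is bounded, there is $\delta>0$ such that $\omega\ge\delta$ on a subset of $[\eps^{-1/2},\ell/\eps]$ of measure at least $c/\eps$. By~\eqref{eq:mu} and Fubini's theorem, this subset contains a time $t_\nu$ with
\[
\mu\big(]t_\nu-\eps^{-1/2},t_\nu+\eps^{-1/2}[\times\T^2\big)\le C\sqrt\eps .
\]
Shift $t_\nu$ to $0$. For each component, let $h(t,x,y,\xi)$ be a weak$^*$ limit of $\mathbf 1_{\{\xi<\rho\}}$ on $\R\times\T^2\times[0,1]$. It is nonincreasing in $\xi$. Since $\mu_F\to0$ locally for all $F$, it solves $\partial_th+f'(\xi)\,\partial_xh=0$. Its Fourier coefficient of index $(j,k)$ in $(x,y)$ is therefore
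\[
H(t,\xi)=e^{-2\pi \mathrm i\, jf'(\xi)t}H_0(\xi),
\]
and $H(t,\cdot)$ has variation at most $1$ for a.e.\ $t$.

Suppose $j\neq0$ and $H_0\not\equiv0$. Then the BV function $|H_0|$ is bounded away from zero on some interval. There, $H(t,\cdot)/H(t',\cdot)$ has variation bounded uniformly in $t,t'$. But this variation equals $2\pi|j|\,|t-t'|\int|f''|$, which contradicts (f).

So the weak limit $\int_0^1h\,d\xi$ of $\rho$ does not depend on $x$. By~\eqref{eq:1}, the maps $t\mapsto\rho(t)$ are weakly equicontinuous, so $\rho(0)-\av{\rho(0)}\rightharpoonup0$. Since $W-V[r]=\eta*(\rho-\av\rho)$, we get $\omega(0)\to0$, a contradiction.

\paragraph{3: Solutions That Lose No Energy Are Saturated.}
Consider solutions with $\eps=\eps_\nu\to0$ and profiles $r^\nu$ such that
\[
r^\nu(0)\to r,\qquad \limsup_\nu\big[E(r^\nu(0))-E(r^\nu(\ell/\eps))\big]\le0 .
\]
We claim that, \emph{on every compact interval $I$ where $V_i[r]'$ does not vanish, $r_i$ takes only the values $0$ and $1$, and $V_i[r]'\,r_i'\le0$.} In particular $r_i$ has at most one jump in $I$.

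We use twice the following fact, compare~\cite{Murat}. Let $u_\nu$ be bounded in $L^\infty$ on an open subset of $\R^D$, $D\ge2$, and let $X_1,\dots,X_D$ be independent constant vector fields.
\begin{equation}\label{eq:compact}
\text{If } X_ju_\nu\ge e_{j,\nu}\text{ and }e_{j,\nu}\to0\text{ in }H^{-1}_{loc}\text{ for all }j,\text{ then }(u_\nu)\text{ is precompact in }L^1_{loc}.
\end{equation}
Indeed, the nonnegative distributions $X_ju_\nu-e_{j,\nu}$ are locally bounded measures. They are thus precompact in $W^{-1,p}_{loc}$ for $1<p<D/(D-1)$, and so is $\nabla u_\nu$. One concludes by localizing the inequality $\|u\|_{L^p}\le C(\|u\|_{W^{-1,p}}+\|\nabla u\|_{W^{-1,p}})$.

By~\eqref{eq:energy} and~\eqref{eq:align}, the mean of $g_i(\rho_i)|V_i[r^\nu]'|$ over $[0,\ell/\eps]\times\T^2$ tends to $0$ for every $i$. So does the mean of $g_i(\rho_i)|B_i|$. By~\eqref{eq:mass}, $r^\nu(t)\to r$ in $\PP$, uniformly for $t\in[0,\ell/\eps]$.

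Fix $i$ and omit it. Set $b=-V[r]'/\sqrt{1+|V[r]'|^2}$ and $Q=[0,\ell/\eps]\times\T\times I$. The means over $Q$ of
\[
g(\rho),\qquad |B-(0,b)|,\qquad|\dv B-b'|
\]
tend to $0$. Passing to a frame that moves along $x$ with speed $f(1)-f(0)$, we may assume $f(0)=f(1)=0$.

Below, $e$ stands for uniformly bounded functions such that the mean of $|e|$ over $Q$ tends to $0$. Fix $\xi\in\,]0,1[$ and let $s=\operatorname{sgn}(\rho-\xi)$. By (g),
\[
s=2\rho-1+e,\qquad|\rho-\xi|=\xi+(1-2\xi)\rho+e,\qquad f(\rho)=e .
\]
Insert these relations in~\eqref{eq:1} and in Kru\v zkov's inequality
\[
\partial_t|\rho-\xi|+\partial_x\big[s\,(f(\rho)-f(\xi))\big]+\eps\dv\big[s\,(g(\rho)-g(\xi))B\big]+\eps\, s\, g(\xi)\dv B\le0 .
\]
With $\gamma=f/g$, this gives
\begin{equation}\label{eq:two-ineq}
\partial_t\rho=\partial_xe+\eps\,\partial_ye,\qquad
\gamma(\xi)\,\partial_x\rho+\eps\, b\,\partial_y\rho\ \ge\ \partial_te+\partial_xe+\eps\,\partial_ye+\eps\, e .
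\end{equation}

\emph{Large scales.} Average~\eqref{eq:two-ineq} in $x$ and use the time $\tau=\eps t$:
\[
\partial_\tau r^\nu=\partial_ye,\qquad b\,\partial_yr^\nu\ge\partial_\tau e+\partial_ye+e .
\]
Since $b\ne0$ on $I$, \eqref{eq:compact} shows that $r^\nu\to r$ in $L^1([0,\ell]\times I)$. Moreover $b\,r'\ge0$, which is the inequality claimed.

\emph{Small scales.} Suppose that the mean of $r(1-r)$ over $I$ is $2\delta>0$. By (N), there are $\xi_1,\xi_2$ with $\gamma(\xi_1)\ne\gamma(\xi_2)$. Set
\[
L_0=\frac1{|\gamma(\xi_1)-\gamma(\xi_2)|}
\]
and fix $L>L_0/\delta$. Up to a vanishing fraction, tile $Q$ with boxes $[t_0,t_0+1]\times\T\times[y_0,y_0+L\eps]$. For large $\nu$, the mean of $r^\nu(1-r^\nu)$ is at least $\delta$ on a fraction at least $\delta$ of these boxes. Among them we can choose one for each $\nu$, so that the means over it of $g(\rho)$ and of all the $|e|$ in~\eqref{eq:two-ineq}, for $\xi=\xi_1,\xi_2$, tend to $0$.

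Shift $t_0$ to $0$, set $Y=(y-y_0)/\eps$ and assume $b(y_0)\to b_0$, so that $0<|b_0|\le1$. Apply~\eqref{eq:compact} to the three fields
\[
\partial_t,\qquad X_1=\gamma(\xi_1)\partial_x+b_0\partial_Y,\qquad X_2=\gamma(\xi_2)\partial_x+b_0\partial_Y .
\]
The rescaled solutions converge in $L^1$ to a function $\rho_*(x,Y)$ on $\T\times[0,L]$. It takes values in $\{0,1\}$ and satisfies $X_1\rho_*\ge0$ and $X_2\rho_*\ge0$. The mean of $\av{\rho_*}(1-\av{\rho_*})$ is at least $\delta$.

The function $\rho_*$ is nondecreasing along every convex combination of $X_1$ and $X_2$. Once $Y$ has changed by $L_0$, these directions sweep the whole circle in $x$. Hence
\[
\rho_*(x,Y)\le\rho_*(x',Y')\quad\text{for a.e.\ }x,x',Y,Y'\text{ with }(Y'-Y)\operatorname{sgn}b_0\ge L_0 .
\]
The set where $0<\av{\rho_*}<1$ thus has measure at most $L_0$. This gives $\delta\le L_0/L$, a contradiction. The claim is proved.

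\paragraph{4: The Set of Equilibria.}
By (K), $V[r]$ extends holomorphically to a fixed strip and depends continuously on $r$. If $V_i[r]$ is not constant, Hurwitz's theorem bounds the number of zeros of $V_i[s]'$ for all $s$ near $r$. If $s$ is an equilibrium, $s_i$ has at most one edge strictly between two consecutive zeros. Thus the number of edges is locally bounded on $\EE\setminus\{m\}$. The same bound lets us pass to the limit in the definition of equilibrium, so $\EE$ is closed.

By analyticity, the profile $r$ in Step~3 is an equilibrium. Arguing by contradiction, Steps 1 to 3 then give:
\begin{equation}\label{eq:loss}
\parbox{0.85\linewidth}{Let $\CC\subset\PP\setminus\EE$ be compact and $\ell>0$. There is $c>0$ such that, if $\eps\le c$ and $r(t)\in\CC$, the energy drops by at least $2c$ between $t$ and $t+\ell/\eps$, and never exceeds $E(r(t))+c$ in between.}
\end{equation}

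\paragraph{5: Descent Points.}
An \emph{arc} is the restriction of $t\mapsto\av{\rho(t)}$ to a time interval, for some solution. Write $r\rightsquigarrow s$ \emph{in} $\CC$ if there are arcs in $\CC$, with $\eps_\nu\to0$, whose initial points tend to $r$ and whose final points tend to $s$. Their durations are arbitrary.

Call $r$ a \emph{descent point} if, for every small $\sigma>0$, there is $c\in\,]0,\sigma/2[$ with the following property. If an arc with $\eps\le c$ starts within distance $c$ from $r$, it has lost at least $c$ in energy when it first reaches distance $\sigma$ from $r$.

Every $r\notin\EE$ is a descent point. Indeed, by~\eqref{eq:mass} such an arc lasts at least $\ell/\eps$, with $\ell=\sigma/(2C)$. It suffices to apply~\eqref{eq:loss} repeatedly, with $\CC$ the closed ball of radius $\sigma$.

Let now $\CC$ be a compact set of descent points, and let $\beta>0$. For each $r\in\CC$ choose $\sigma_r\le\beta/2$ and $c_r$ as above. Cover $\CC$ with finitely many of the open balls of center $r$ and radius $c_r$, and let $c$ be the least of their radii. Given an arc in $\CC$, pick one of these balls containing its initial point, cut the arc when it reaches distance $\sigma_r$ from the center, and repeat. We obtain:
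\begin{equation}\label{eq:split}
\parbox{0.85\linewidth}{Every arc in $\CC$ with $\eps\le c$ splits into pieces of diameter at most $\beta$. Each piece but the last loses at least $c$ in energy, so there are at most $1+(\operatorname{osc}E)/c$ pieces.}
\end{equation}
Since $\beta$ is arbitrary and $E$ is uniformly continuous, $r\rightsquigarrow s$ in $\CC$ implies $E(s)\le E(r)$. If $s\neq r$, cut the arcs when they first leave a small ball around $r$. The first parts lose a fixed amount of energy, and the inequality just proved applies to the remaining parts. Hence
\begin{equation}\label{eq:strict}
r\rightsquigarrow s\text{ in }\CC,\quad s\ne r\qquad\Longrightarrow\qquad E(s)<E(r).
\end{equation}

\paragraph{6: Comparison of Patterns with the Same Number of Edges.}
Let $r^*$ be a lane pattern with $k$ edges in total, and set $V^*=V[r^*]$. The \emph{cells} of $r_i^*$ are the open intervals between its consecutive edges. On each cell $\rho_i-r_i^*$ has a constant sign, so
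\begin{equation}\label{eq:L1}
\|\rho-r^*\|_{L^1(\T^2)}\le k\,d\big(\av\rho,r^*\big).
\end{equation}
Let $\BB$ be the closed ball of center $r^*$ and radius $\sigma_0$. Let $\Sigma$ be the closed set of profiles in $\BB$ with values in $\{0,1\}^n$ and at most $k$ edges in total. We claim that, for small $\sigma_0$,
\begin{equation}\label{eq:comp}
r^*\rightsquigarrow s\text{ in }\BB,\quad s\in\Sigma\setminus\{r^*\}\qquad\Longrightarrow\qquad E(s)<E(r^*).
\end{equation}

For an arc in $\BB$ defined on $[t_0,t_1]$, set
\[
N_i=-\eps\int_{t_0}^{t_1}\av{g_i(\rho_i)B_i^y}\,dt ,\qquad\text{so that}\qquad N'=r(t_1)-r(t_0).
\]
By~\eqref{eq:L1}, $|\partial_yW_i-{V_i^*}'|\le C_*\sigma_0$ at all times and points, with $C_*=Ck$. Therefore, whatever the duration of the arc,
\begin{equation}\label{eq:sign}
N_i\,{V_i^*}'\ge0\qquad\text{wherever }|{V_i^*}'|>C_*\sigma_0 .
\end{equation}
Since ${V_i^*}'$ takes both signs, $N_i$ vanishes somewhere if $\sigma_0$ is small. Along the arcs in~\eqref{eq:comp}, the functions $N$ thus converge uniformly, up to a subsequence. The limit, still denoted by $N$, satisfies~\eqref{eq:sign} and $N'=s-r^*$. With $\delta=d(s,r^*)$ and $\theta=\max_i\|N_i\|_\infty$, we have $0<\theta\le\delta\le\sigma_0$.

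Take $\sigma_0$ smaller than one eighth of the shortest cell. On any subinterval of a cell of length $2\delta$, $s_i$ agrees with $r_i^*$ on a set of positive measure. So $s_i$ has an edge within $2\delta$ of each edge of $r_i^*$. This accounts for all its edges, and $s_i=r_i^*$ outside these neighborhoods. Hence $N_i$ is monotone on each neighborhood, and equals a constant $N_A$ on the rest of each cell $A$. In particular $\theta=\max_A|N_A|$.

Reduce $\sigma_0$ so that each sign taken by ${V_i^*}'$ in a cell is also taken at a point of that cell where $|{V_i^*}'|>C_*\sigma_0$ and whose distance from the edges exceeds $2\sigma_0$. Then~\eqref{eq:sign} gives $N_A{V_i^*}'\ge0$ on the whole cell $A$. By analyticity, $\int_A|{V_i^*}'|>0$. Therefore
\[
\sum_i\int_\T N_i{V_i^*}'\ \ge\ \sum_i\sum_A|N_A|\int_A|{V_i^*}'|-C\delta\theta\ \ge\ (c-C\sigma_0)\,\theta ,
\]
with constants depending on $r^*$ but not on $\sigma_0$. Since $E$ is quadratic,
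\[
E(s)-E(r^*)=-\sum_i\int_\T N_i{V_i^*}'-\frac12\int_\T N\cdot K''*N\le-(c-C\sigma_0)\,\theta .
\]
This proves~\eqref{eq:comp}.

\paragraph{7: Every Profile Is a Descent Point.}
We first prove a gluing principle. \emph{Let $\BB$ be a closed ball centered at $r^*$, and let $\Sigma\subset\BB$ be a closed set containing $r^*$. If \eqref{eq:comp} holds and $\BB\setminus\Sigma$ consists of descent points, then $r^*$ is a descent point.}

By compactness, it suffices to show that $r^*\rightsquigarrow s$ in $\BB$ and $s\ne r^*$ imply $E(s)<E(r^*)$. If $s\in\Sigma$, this is~\eqref{eq:comp}. Otherwise, fix $j_0$ with $1/j_0<d(s,\Sigma)$. For $j\ge j_0$, consider on each arc the \emph{last} point at distance $1/j$ from $\Sigma$. Along a diagonal subsequence, these points converge to some $p_j$.

From that point on, the arcs stay in $\{r\in\BB:d(r,\Sigma)\ge1/j\}$, a compact set of descent points. By~\eqref{eq:strict},
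\[
E(p_j)\ge E(p_{j_0})>E(s).
\]
Let $p\in\Sigma$ be a limit point of the $p_j$. A diagonal argument gives $r^*\rightsquigarrow p$ in $\BB$. So $E(r^*)\ge E(p)\ge E(p_{j_0})>E(s)$, and the principle is proved.

Let $\mathcal F\subset\EE$ be the set of profiles that are not descent points. Suppose it contains a lane pattern. By Step~4, this pattern has an open neighborhood $\mathcal O\not\ni m$ in which the equilibria have a bounded number of edges. Choose $r^*\in\mathcal F\cap\mathcal O$ with the largest number of edges, and take $\BB\subset\mathcal O$ and $\Sigma$ as in Step~6. Then $\mathcal F\cap\BB\subset\Sigma$, so the gluing principle shows that $r^*\notin\mathcal F$. This contradiction gives $\mathcal F\subset\{m\}$. A last application of the principle, with $\Sigma=\{m\}$, gives $\mathcal F=\emptyset$.

\paragraph{8: Conclusion.}
By Step~4, the equilibria with $d(r,m)\ge\sigma/2$ have at most $k$ edges, for some $k\ge1$. Choose $\beta\le\sigma/(4k)$ so that $E$ varies by at most $\sigma$ on sets of diameter $\beta$. By Step~7, \eqref{eq:split} holds with $\CC=\PP$. Applied on $[s,t]$, it gives the first statement.

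Applied on $[0,+\infty[$, it gives a bounded number of pieces, the last of which is unbounded. By~\eqref{eq:loss}, a piece that stays at distance at least $\beta$ from $\EE$ lasts at most $C/\eps$. Any other piece stays within $2\beta$ of a single equilibrium $r$. If $d(r,m)<\sigma/2$, the first alternative holds. Otherwise the second one follows from~\eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Every equilibrium satisfies
\begin{equation}\label{eq:virial}
4\pi^2\sum_kk^2\,\hat r_k^{\,*}\hat K_k\hat r_k=-\sum_i\int_\T V_i[r]''\,r_i\le0 .
\end{equation}
If $\hat K_k\ge0$ for all $k\neq0$, then $V[r]$ is constant and $r=m$.

Item 1 follows from Theorem~\ref{thm:main}: for small $\sigma$, the energy stays below $-e/2$, which excludes the first alternative. The same holds if the energy is at most $-e$ at some later time.

For item 2, let $\tau=\eps t$ range over a bounded interval. Kru\v zkov's inequality with the constant $m_i$ gives
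\[
\frac d{d\tau}\|\rho_i-m_i\|_{L^1}\le g_i(m_i)\|\dv B_i\|_{L^1}\le C\|\rho-m\|_{L^1}.
\]
So $\|\rho-m\|_{L^1}=O(|s|)$, uniformly in $\eps$. With $\Gamma=\operatorname{diag}\big(g_i(m_i)\big)$, equation~\eqref{eq:mass} becomes
\[
\frac d{d\tau}\hat r_k=-4\pi^2k^2\,\Gamma\hat K_k\,\hat r_k+O(|k|s^2).
\]
Let $\lambda_{kj}$ be the eigenvalues of $\Gamma^{1/2}\hat K_k\Gamma^{1/2}$, and let $\psi_{kj}$ be the components of $\Gamma^{-1/2}\widehat{\av\varphi}_k$ in a corresponding orthonormal basis. Since $\hat K_k$ decays exponentially,
\[
E(r)=\frac{s^2}2\sum_{k\ne0}\sum_j\lambda_{kj}\,|\psi_{kj}|^2\,e^{-8\pi^2k^2\lambda_{kj}\tau}+O(|s|^3).
\]
Define $Z$ by requiring $\psi_{kj}=0$ whenever $\lambda_{kj}<0$. If $\varphi\notin Z$, the sum is negative for some $\tau$. For small $s$, the energy at time $\tau/\eps$ is then below a negative number independent of $\eps$, and item 1 applies from that time on.
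\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]\mbox{}

\paragraph{1: Averaging.}
This step does not use (K). We need the periodic version of the estimates in~\cite{CMR,LM}. Let $u,\tilde u$ be Kru\v zkov solutions, with values in $[0,1]$, to $\partial_tu+\partial_xf(u)+\dv(g(u)A)=0$ with fields $A,\tilde A$ bounded by $C\eps$ in $W^{2,\infty}$. Then, for $0\le t-s\le1/\eps$,
\begin{align*}
\TV\big(u(t)\big)&\le C\big(1+\TV(u(s))\big),\\
\|u(t)-\tilde u(t)\|_{L^1}&\le C\|u(s)-\tilde u(s)\|_{L^1}+C(t-s)\big(1+\TV(u(s))\big)\sup_{[s,t]}\|A-\tilde A\|_{C^1}.
\end{align*}
The map $\rho\mapsto B$ is Lipschitz from $L^1$ to $C^1$. Iterating over intervals of length $c/\eps$, we find that BV solutions to~\eqref{eq:1} depend Lipschitz continuously on their data in $L^1$. On $[0,\tau/\eps]$, the Lipschitz constant depends on $\tau$ and on the total variation, but not on $\eps$.

Let $R$ solve~\eqref{eq:1} with $\eps=1$ and datum $\av{\bar\rho}$. By uniqueness it does not depend on $x$. Hence $R(\eps t)$ solves~\eqref{eq:1} for every $\eps$ and \emph{every} choice of $f$.

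Let $\rho^0$ be the solution with $\eps=0$ and datum $\bar\rho$. Under (f), periodic entropy solutions to $\partial_tu+\partial_xf(u)=0$ converge in $L^1$ to their mean~\cite{Panov}. So $\rho^0(T)\to\av{\bar\rho}$ in $L^1(\T^2)$ as $T\to+\infty$. For fixed $T$, the above estimates give $\rho^\eps(T)\to\rho^0(T)$ and $R(\eps T)\to\av{\bar\rho}$ as $\eps\to0$. Using the Lipschitz dependence from time $T$ on, and then letting $T\to+\infty$, we obtain
\begin{equation}\label{eq:average}
\rho^\eps(\tau/\eps)\to R(\tau)\quad\text{in }L^1(\T^2),\qquad\text{for every }\tau>0 .
\end{equation}

\paragraph{2: Convergence of $R$.}
For each $i$, one of the fluxes $\rho^2$, $\rho^3$ satisfies (N). With this auxiliary choice, Theorem~\ref{thm:main} applies to $R(\eps t)$ for every $\sigma>0$. The energy of $R$ is nonincreasing by~\eqref{eq:energy}, and it is negative. So $R(\tau)$ is a Cauchy family in $L^1$ as $\tau\to+\infty$, and its distance from $\EE$ tends to $0$. Since $\EE$ is closed, the limit $r$ is a lane pattern.

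\paragraph{3: Strict Patterns Are Stable.}
Let $r$ be strict. Choose smooth functions $\psi_i(y)$, positive in the cells where $r_i=1$ and negative in the other cells. We can take them constant outside small neighborhoods of the edges and monotone in these neighborhoods. Then $\psi_i'\,B_i^y\ge0$ as long as $\|\rho-r\|_{L^1}$ is below a threshold independent of $\eps$. The functional
\[
\Lambda=\sum_i\int_{\T^2}|\rho_i-r_i|\,|\psi_i|=\sum_i\int_{\T^2}(r_i-\rho_i)\,\psi_i
\]
then satisfies $\frac d{dt}\Lambda=-\eps\sum_i\int g_i(\rho_i)B_i^y\psi_i'\le0$. Moreover, $\Lambda$ is small if and only if $\|\rho-r\|_{L^1}$ is small. So $r$ is Lyapunov stable in $L^1$, uniformly in $\eps$, and the last statement follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:helix}]
Let $r$ be a strict pattern and $B^*$ its field. Fix a small closed ball $\mathcal U$ around $B^*$ in $C^1(\T^2;\R^2)$. For all $B\in\mathcal U$, in fixed neighborhoods of the edges, $B^y$ points into the packed region and $|B^y|\ge c$. Let $a$ be an edge where $r$ jumps from $0$ to $1$, and let $\delta>0$ be small.

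For $B\in\mathcal U$, define $\rho[B]$ by modifying $r$ as follows. In the strip $|y-a|<\delta$, set $\rho[B]=1$ on the integral curves of $(1,0)+\eps B$ that cross $y=a$ with $x\in[0,1/2]$, and $\rho[B]=0$ on the other curves. Then shift another edge by at most $\delta$ to restore the mass $m$. We have $\|\rho[B]-r\|_{L^1}\le3\delta$.

Hence, for a small $\delta$ independent of $\eps$, the field generated by $\rho[B]$ belongs to $\mathcal U$. This defines a continuous and compact map of $\mathcal U$ into itself, which has a fixed point $B$ by Schauder's theorem. The function $\rho=\rho[B]$ takes values in $\{0,1\}$ and is nondecreasing along $(1,0)+\eps B$. Kru\v zkov's inequalities reduce to
\[
f(\xi)\,\big((1,0)+\eps B\big)\cdot\nabla\rho\ge0 ,
\]
so $\rho$ is a stationary solution.

The integral curves cross the strip in a time at most $C/\eps$. The map they induce between two horizontal lines has derivative
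\[
\frac{B^y(\text{start})}{B^y(\text{end})}\,\exp\int\eps\dv B\,dt ,
\]
which is bounded above and away from zero uniformly in $\eps$. So $c\le\av\rho\le1-c$ in the strip, and the $L^1$ distance from $\rho$ to any lane pattern is at least $2c\delta$. Finally, $d(\av\rho,m)\ge d(r,m)-3\delta>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
If $V[r]$ is constant, then $\hat r_k=0$ for all $k\ne0$, so $r=m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
By~\eqref{eq:average}, it suffices to consider $R(\tau)$. Let $r$ be the limit in $\PP$ of a sequence $R(\tau_\nu)$ with $\tau_\nu\to+\infty$. Since $E(R)$ is nonincreasing and bounded, its loss on $[\tau_\nu,\tau_\nu+1]$ tends to $0$. So Step~3 in the proof of Theorem~\ref{thm:main} applies to $R(\tau_\nu+\eps_\nu t)$, with an auxiliary flux satisfying (N).

We have $\|V[r]'\|_\infty\ge|E(r)|\ge|E(\av{\bar\rho})|$ and $|V[r]''|\le C$. Hence $V[r]'$ does not vanish on some interval of length $2\lambda$, with $\lambda$ independent of $r$. On one half of this interval, $r$ is identically $0$ or identically $1$. Weak convergence to these extreme values is strong, and the statement follows.
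\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Condition (N) holds because $f_i$ is not a polynomial of degree at most $2$. The Fourier coefficients of $\av\kappa$ are positive, so the eigenvalues of $\hat K_k$ have the signs of $\alpha\pm1$. If $\alpha>1$, then~\eqref{eq:virial} gives $\EE=\{m\}$.

Let $\alpha<1$, and let $r\in\EE$ have, say, $V_1$ constant. Then $\alpha r_1+r_2$ is constant. If $V_2$ were not constant, $r_2$ would take both values $0$ and $1$, and $\alpha r_1$ would have oscillation $1$. This is impossible. So $r_1+\alpha r_2$ is constant too, and $r=m$. Thus (K) holds and Corollary~\ref{cor} applies.
\end{proof}

\end{document}
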